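\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\zb}{\overline{z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\WFA}{\operatorname{WF}_{\!A}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Analyticity by means of flows]{Analyticity for singular sums
of squares by means of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tartakoff proved analytic hypoellipticity for
\[
P=L\Lb+\Lb\,|z|^{2k}L,\qquad
L=\frac{\partial}{\partial z}+i\zb|z|^{2m}\frac{\partial}{\partial t},
\]
a finite type version of Kohn's operator with loss of derivatives. In
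this note we give a short proof, which yields the microlocal statement.
If the energy form of $P$ varies analytically under the flow of a
vector field, then the symbol of that field is conserved on the
analytic wave front set of a Green kernel. Three kinds of flows suffice
to confine this set to the conormal bundle of the diagonal. No high
derivatives are localized, no subelliptic estimate is needed, and the
theorem of Tartakoff and Treves is not used.
\end{abstract}

\maketitle

\section{Introduction and statement of the theorem}

For integers $m,k\ge0$ consider, on $\R^3=\C_z\times\R_t$, the operator
\begin{equation}\tag{$*_{m,k}$}
P=L\Lb+\Lb\,|z|^{2k}L,\qquad
L=\frac{\partial}{\partial z}+i\zb|z|^{2m}T,\qquad
T=\frac{\partial}{\partial t}.
\end{equation}
Kohn \cite{K} discovered that for $m=0$ it is hypoelliptic although it
loses $k-1$ derivatives. Christ \cite{C} showed that the bracket
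condition for complex vector fields does not by itself imply
hypoellipticity. Analytic hypoellipticity was proved for $m=0$ by
Derridj and Tartakoff \cite{DT05}, and for all $m$ by Tartakoff
\cite{Ta06}. Bove, Derridj, Kohn and Tartakoff \cite{BDKT} then treated
a wider class of operators and found the exact loss,
$(k-1)/(m+1)$ derivatives in the present notation.

These proofs of analyticity have two parts. Where $z\ne0$ they appeal
to the theorem of Tartakoff \cite{Ta78,Ta80} and Treves \cite{Tr} on
symplectic characteristic varieties. Near $z=0$ they iterate an
{\it a priori} estimate on corrected localizations of $T^p$, whose
coefficients, when $m>0$, solve a recursion studied in \cite{DT88}.

Here we replace both parts by one argument. It gives Tartakoff's
theorem in microlocal form; $\WFA$ denotes the analytic wave front set.

\begin{theorem}\label{main}
Let $m,k\ge0$ be integers, let $\Omega\subset\R^3$ be open, and let
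$u\in\mathcal D'(\Omega)$. Then $\WFA(u)=\WFA(Pu)$. In particular $u$
is real analytic on every open set on which $Pu$ is.
\end{theorem}

In Section 2 the Riesz representation theorem produces an operator $\K$
with $\K P=P\K=T^2$. In Section 3 we show that its kernel cannot carry
an analytic singularity from one point to another. Translations in $t$
show that the covariable $\tau$ is conserved, dilations that $t\tau$ is
conserved, and flows supported away from $z=0$ that $h(z)\tau$ is
conserved for enough functions $h$ to determine $z$.

Obtaining analyticity from analytic dependence on the parameter of a
family of changes of variables is an old idea. It is the ``parameter
trick'' of Masuda \cite{M} and Angenent \cite{A}, localized in
\cite{EPS}, and it underlies the dilation analyticity of Aguilar and
Combes \cite{AC}. The fields of Section 3.2 are the classical contact
Hamiltonian fields. Like the corrected localizations of
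\cite{Ta80,Ta06}, they are built so that brackets with $L$ and $\Lb$
have no $T$ component. We do not know of an earlier use of the
conservation law of Proposition \ref{law} in this problem.

Besides the basic properties of $\WFA$ (it is local, is not enlarged by
analytic differential operators, and projects onto the analytic
singular support), we use three general facts from H\"ormander's book
\cite{H}.

\begin{itemize}
\item[(W1)] (Theorem 8.6.1.) If $E$ is a differential operator with
analytic coefficients, then
$\WFA(f)\subset\WFA(Ef)\cup\operatorname{Char}E$.

\item[(W2)] (Theorem 8.5.1, for the map $x\mapsto(x,0)$.) Let
$F(x,s)$ be the distribution defined by a continuous family of
distributions $F_s(x)$, for $s$ near $0$ in $\R^2$. Suppose that
$\WFA(F)$ has no point of the form $(x,s;0,\sigma)$. If
$(x,\xi)\in\WFA(F_0)$, then $(x,0;\xi,\sigma)\in\WFA(F)$ for some
$\sigma$.

\item[(W3)] (Theorems 8.2.13 and 8.5.5.) Let
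$N=\{(x,x;\xi,-\xi):\xi\ne0\}$. If the kernel $K$ of an operator
$\K:C_0^\infty(\R^n)\to\mathcal D'(\R^n)$ satisfies $\WFA(K)\subset N$,
then $\K$ extends continuously to $\mathcal E'(\R^n)$, and
$\WFA(\K f)\subset\WFA(f)$ for all $f\in\mathcal E'(\R^n)$.
\end{itemize}

\section{The {\it a priori} estimate and the kernel $K$}

We write $x=(z,t)$ and $y=(z',t')$ for points of $\R^3$, and
$(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\R^3)$. We have
\begin{equation}\label{levi}
[\Lb,L]=i\beta T,\qquad \beta=2(m+1)|z|^{2m}.
\end{equation}
The principal symbol of $P$, and of its transpose ${}^tP$, is
$-(1+|z|^{2k})|\xi(L)|^2$. It vanishes exactly when $\xi$ is a multiple
of the real form
\[
\omega=dt-i\zb|z|^{2m}dz+iz|z|^{2m}d\zb,
\]
which satisfies $\omega(L)=\omega(\Lb)=0$ and $\omega(T)=1$. For
$u,v\in C_0^1(\R^3)$ put
\[
Q(u,v)=(\Lb u,\Lb v)+(\zb^kLu,\zb^kLv).
\]
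Since $L^*=-\Lb$, we have $Q(u,v)=-(Pu,v)$ when $u\in C_0^\infty$.

Only the following crude estimate is needed.

\begin{proposition}\label{apriori}
There are differential operators $B_1,B_2$ with polynomial coefficients
such that $T=B_1\Lb+B_2\,\zb^kL$. Consequently, for
$\varphi\in C_0^\infty$ and $v\in C_0^1$,
\begin{equation}\label{est}
|(T\varphi,v)|\le
\big(\|B_1^*\varphi\|+\|B_2^*\varphi\|\big)\,Q(v,v)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The operators $B_1\Lb+B_2\,\zb^kL$ form a left ideal, and a left ideal
is closed under brackets. So this one contains
$Z_j=(\ad\Lb)^j(\zb^kL)$. By \eqref{levi} and induction,
\[
Z_j=(\partial_{\zb}^{\,j}\zb^k)\,L+ic_j\,z^m\zb^{\,m+k+1-j}\,T,
\qquad 0\le j\le m+k+1,
\]
with $c_0=0$ and $c_j>0$ for $j\ge1$. Thus $Z_{m+k+1}$ is a nonzero
multiple of $z^mT$, while $Z_k=k!\,\partial_z+g(z,\zb)T$ for a
polynomial $g$. Hence $(\ad Z_k)^mZ_{m+k+1}$ is a nonzero multiple of
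$T$, which proves the first assertion. The estimate follows from
\[
-(T\varphi,v)=(B_1^*\varphi,\Lb v)+(B_2^*\varphi,\zb^kLv).\qedhere
\]
\end{proof}

In particular $Q(v,v)=0$ forces $Tv=0$, and so $v=0$. Let $H$ be the
completion of $C_0^1(\R^3)$ with respect to the inner product $Q$. We
use $H$ only as an abstract Hilbert space. By \eqref{est} and the Riesz
theorem there is a continuous linear map $R:C_0^\infty(\R^3)\to H$ with
\[
Q(R\varphi,v)=(T\varphi,v),\qquad v\in C_0^1 .
\]

\begin{definition}
Define $\K:C_0^\infty(\R^3)\to\mathcal D'(\R^3)$ by
\[
(\K\varphi,\psi)=Q(R\varphi,R\psi),\qquad \varphi,\psi\in C_0^\infty,
\]
and let $K(x,y)$ be its Schwartz kernel.
\end{definition}

Since $T$ commutes with $P$, we have $RP\varphi=-T\varphi$. Therefore
\[
(\K P\varphi,\psi)=-Q(T\varphi,R\psi)=-(T\varphi,T\psi)
=(T^2\varphi,\psi).
\]
Both $\K$ and $P$ are symmetric, so on $C_0^\infty$
\begin{equation}\label{green}
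\K P=P\K=T^2,\qquad\text{that is,}\qquad
{}^tP_yK=P_xK=T_x^2\delta(x-y).
\end{equation}

\section{The localization of the singularities of $K$}

Let $V$ be a real $C^1$ vector field on $\R^3$ with a complete flow
$\Phi_s$, and put $U_sv=v\circ\Phi_s$. Each $U_s$ maps $C_0^1$ onto
itself.

\begin{definition}
The field $V$ is \emph{admissible} on an open set $W\subset\R^3$ if
\begin{itemize}
\item[(i)] $W$ is invariant under the flow, and $V$ is analytic on $W$;
\item[(ii)] $TU_s=e^{cs}U_sT$ for some real constant $c$;
\item[(iii)] for small real $s$ and all $u,v\in C_0^1$,
\[
Q(U_su,U_sv)=\sum_{j\ge0}s^jQ_j(u,v),
\]
where the $Q_j$ are sesquilinear forms with
$|Q_j(u,v)|\le C^{j+1}\|u\|_H\|v\|_H$.
\end{itemize}
\end{definition}

The next proposition is the main step.

\begin{proposition}\label{law}
Let $V$ be admissible on $W$. If $(x,y;\xi,\eta)\in\WFA(K)$ and
$x,y\in W$, then
\begin{equation}\label{cons}
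\xi(V(x))+\eta(V(y))=0.
\end{equation}
\end{proposition}

\begin{proof}
By (iii), for small real $s$ the map $U_s$ extends to a bounded
operator on $H$, with inverse $U_{-s}$. Let $U_s^\dagger$ be its
adjoint in $H$. Again by (iii), $A(s)=U_s^\dagger U_s$ is the sum of a
norm convergent power series, and $A(0)=I$. Hence
\[
U_sU_s^\dagger=A(-s)^{-1}
\]
extends holomorphically, in operator norm, to a complex disc
$|s|<\varepsilon$.

For $\varphi\in C_0^\infty(W)$ and small real $s$, let
$\varphi_s=|\det\Phi_{-s}'|\,\varphi\circ\Phi_{-s}$. Then
$\varphi_s\in C_0^\infty(W)$ by (i), and
$(\varphi_s,v)=(\varphi,U_sv)$. For $v\in C_0^1$, (ii) gives
\[
Q(R\varphi_s,v)=-(\varphi,U_sTv)=e^{-cs}(T\varphi,U_sv)
=e^{-cs}Q(R\varphi,U_sv).
\]
Thus $R\varphi_s=e^{-cs}U_s^\dagger R\varphi$, and for
$\varphi,\psi\in C_0^\infty(W)$
\begin{equation}\label{key}
(\K\varphi_s,\psi_s)=e^{-2cs}\,Q\big(A(-s)^{-1}R\varphi,R\psi\big).
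\end{equation}
The form on the left has the kernel $F_s(x,y)=K(\Phi_sx,\Phi_sy)$ on
$W\times W$. For any bounded operator $B$ on $H$, the kernel of
$Q(BR\varphi,R\psi)$ depends linearly and continuously on $B$, because
$R$ is continuous. So \eqref{key} extends $F_s$ to a holomorphic
function of $s$, $|s|<\varepsilon$, with values in
$\mathcal D'(W\times W)$.

Regard this family as one distribution $F$ on
$W\times W\times\{|s|<\varepsilon\}$. It satisfies
\[
\partial_{\overline s}F=0,\qquad (\partial_s-V_x-V_y)F=0.
\]
The second equation is the chain rule when $s$ is real, and it persists
for complex $s$ by analytic continuation. Let $\sigma\in\R^2$ be dual
to $s$, and apply (W1) to both equations. The first gives $\sigma=0$ on
$\WFA(F)$. The second then gives \eqref{cons} on $\WFA(F)$. Since
$F_0=K$ on $W\times W$, the proposition follows from (W2).
\end{proof}

We now exhibit the admissible fields. On characteristic covectors the
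identity \eqref{cons} involves only the function $\omega(V)$, so we
record this function in each case.

\subsection{Translations and dilations}

The field $V=T$ is admissible on $\R^3$, since its flow preserves $Q$
and commutes with $T$. Here $\omega(V)=1$.

Next let $V=z\partial_z+\zb\partial_{\zb}+(2m+2)tT$, so that
\[
\Phi_s(z,t)=(e^sz,e^{(2m+2)s}t),\qquad \omega(V)=(2m+2)t.
\]
Condition (ii) holds with $c=2m+2$. We have $LU_s=e^sU_sL$ and
$\Lb U_s=e^sU_s\Lb$, and the Jacobian of $\Phi_s$ is $e^{(2m+4)s}$.
Therefore
\[
Q(U_su,U_sv)=e^{-(2m+2)s}
\big\{(\Lb u,\Lb v)+e^{-2ks}(\zb^kLu,\zb^kLv)\big\}.
\]
This gives (iii), so $V$ is admissible on $\R^3$.

\subsection{Flows supported away from $z=0$}

Let $D=\{z:|z-z_0|<\rho\}$ with $0<\rho<|z_0|$. Define a $C^2$ function
$h$ on $\C$ by
\[
h(z)=(\rho^2-|z-z_0|^2)^3\ \text{ in }D,\qquad h=0\ \text{ outside }D.
\]
With $\beta$ as in \eqref{levi}, put
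\begin{equation}\label{contact}
V=hT+\frac{i}{\beta}\big(h_{\zb}L-h_z\Lb\big)
\end{equation}
in $D\times\R$, and $V=0$ elsewhere. Then $\omega(V)=h$.

\begin{proposition}\label{local}
This field is admissible on $W=\R^3\setminus(\partial D\times\R)$.
\end{proposition}

\begin{proof}
The field is real and $C^1$, and its coefficients are bounded and
independent of $t$. So its flow is complete and commutes with
translations in $t$. The flow fixes every point outside $D\times\R$,
and hence maps $D\times\R$ onto itself. This proves (i), and (ii) with
$c=0$.

If $h$ is replaced by the polynomial that defines it in $D$, then
\eqref{contact} is an analytic field in a neighborhood of the
\emph{closed} cylinder $\overline D\times\R$. Its flow is analytic in
$(s,x)$, and it agrees with $\Phi_s$ on that cylinder. For this field,
\eqref{levi} gives
\[
[V,L]\equiv-h_zT-\frac{i}{\beta}\,h_z[\Lb,L]=0\pmod{L,\Lb},
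\]
and by conjugation $[V,\Lb]\equiv0$. So the flow preserves the span of
$L$ and $\Lb$. On the cylinder we therefore have
\[
LU_su=a\,U_sLu+b\,U_s\Lb u,\qquad
\Lb U_su=\overline b\,U_sLu+\overline a\,U_s\Lb u,
\]
where $a(s,z)$ and $b(s,z)$ are real analytic near
$\{0\}\times\overline D$. Changing variables by $\Phi_s$ in the
integral over the cylinder, we obtain
\[
Q(U_su,U_sv)=Q_{\rm ext}(u,v)+\sum_{X,Y\in\{L,\Lb\}}
\int_{D\times\R}c_{XY}(s,z)\,Xu\,\overline{Yv}\,dx .
\]
Here $Q_{\rm ext}$ is the part of the integral $Q(u,v)$ taken outside
the cylinder, and the $c_{XY}$ are real analytic near
$\{0\}\times\overline D$. By compactness,
$c_{XY}=\sum_j s^jc_{XY,j}(z)$ with $|c_{XY,j}|\le C^{j+1}$ on
$\overline D$. Finally, $|z|\ge|z_0|-\rho>0$ on $D$, so the norms of
both $Lu$ and $\Lb u$ in $L^2(D\times\R)$ are at most $C\|u\|_H$. This
proves (iii).
\end{proof}

\subsection{End of the proof}

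\begin{proposition}\label{diag}
We have $\WFA(K)\subset N$.
\end{proposition}

\begin{proof}
Suppose that $(x,y;\xi,\eta)\in\WFA(K)\setminus N$. The distribution
$T_x^2\delta(x-y)$ is supported on the diagonal and is annihilated by
each $\partial_{x_j}+\partial_{y_j}$, so by (W1) its analytic wave
front set lies in $N$. By \eqref{green} and (W1), our point is then
characteristic for both $P_x$ and ${}^tP_y$. That is,
\[
\xi=\tau\,\omega_x,\qquad \eta=\tau'\omega_y,\qquad
(\tau,\tau')\ne(0,0).
\]

Proposition \ref{law} with $V=T$ gives $\tau'=-\tau\ne0$. For any field
$V$ admissible on a set containing $x$ and $y$, \eqref{cons} now reads
\[
\omega(V)(x)=\omega(V)(y).
\]
The dilation field gives $t=t'$. If $z\ne z'$, then one of the two is
nonzero, say $z$. Apply Proposition \ref{local} with $z_0=z$ and
$\rho<\min(|z|,|z-z'|)$. Then $x,y\in W$, and we get
$\rho^6=h(z)=h(z')=0$, which is false. Hence $x=y$ and $\eta=-\xi$, so
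the point lies in $N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We need only show $\WFA(u)\subset\WFA(Pu)$. This is a local statement,
so after multiplying $u$ by a cutoff equal to $1$ near the point in
question we may assume $u\in\mathcal E'(\R^3)$. By Proposition
\ref{diag} and (W3), the identity $T^2u=\K Pu$ extends from
$C_0^\infty$ to $\mathcal E'$, and
\[
\WFA(T^2u)\subset\WFA(Pu).
\]
Applying (W1) to $P$ and to $T^2$, we conclude that
\[
\WFA(u)\subset\WFA(Pu)\cup
\big(\operatorname{Char}P\cap\operatorname{Char}T^2\big).
\]
The intersection is empty, because $\omega(T)=1$.
\end{proof}

\begin{remark}
Since $\WF(K)\subset\WFA(K)\subset N$, the last proof applies equally
to the $C^\infty$ wave front set, with Theorems 8.2.13 and 8.3.1 of
\cite{H} in place of (W3) and (W1). Thus $\WF(u)=\WF(Pu)$, and $P$ is
also $C^\infty$ hypoelliptic.
\end{remark}

\begin{remark}
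The argument never measures the loss of derivatives, and it does not
recover the Sobolev estimates of \cite{K,Ta06,BDKT}. It also uses the
homogeneity of $L$, so it does not cover, as it stands, the perturbed
operators of \cite{BDKT}.
\end{remark}

\end{document}
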